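\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{ttheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Rexp}{\RR_{\exp}}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\adj}{adj}

\title[Deciding the existence of K\"ahler-Ricci solitons]{Deciding the existence of K\"ahler-Ricci solitons: complexity one is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

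\begin{document}

\begin{abstract}
Ilten and S\"u\ss{} reduced the existence of a K\"ahler-Ricci soliton on a Fano manifold with a torus action of complexity one to finitely many barycenter inequalities. We compute such inequalities for $\QQ$-Fano varieties of any complexity and determine exactly what is needed to evaluate them. The soliton problem for all $\QQ$-Fano varieties, the soliton problem in complexity one, and the theory of the real exponential field are Turing equivalent. In particular, Schanuel's conjecture implies that the existence of solitons is decidable.
\end{abstract}

\maketitle

\section{Introduction}
A $\QQ$-Fano variety carries a K\"ahler-Ricci soliton precisely when it is K-polystable in a weighted sense \cite{DS,HL23,BLXZ}. This condition involves infinitely many degenerations, so it does not by itself give a way to decide whether the soliton exists.

For Fano manifolds with a torus action of complexity one, Ilten and S\"u\ss{} \cite{IS} replaced it by finitely many inequalities for weighted barycenters of polytopes. Their criterion has been evaluated numerically on many surfaces and threefolds \cite{CS,HHS}. There are combinatorial criteria for other large group actions \cite{Del,LL}. Miao and Wang \cite{MiW} treated some threefolds of complexity two, and Wang \cite{Wa} expressed the general condition by a stability threshold on the torus quotient.

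Two obstacles separate these results from an algorithm for all Fano varieties. Beyond complexity one, there is no evident finite list of degenerations. Moreover, already in complexity one the weights depend on the soliton vector, which solves a transcendental equation. Numerical evaluation can then confirm a strict inequality, but it cannot recognize an equality. In this paper we remove the first obstacle and identify the second with Tarski's problem for the field $\Rexp=(\RR,+,\cdot,<,\exp)$.

\begin{ttheorem}[See Theorem~\ref{thm:main}]
Each of the following problems can be solved by an algorithm with an oracle for any one of the others.
\begin{enumerate}
\item Decide whether a $\QQ$-Fano variety admits a K\"ahler-Ricci soliton.
\item Decide this for $\QQ$-Fano $T$-varieties of complexity one.
\item Decide whether a first-order sentence holds in $\Rexp$.
\end{enumerate}
If Schanuel's conjecture holds, then all three are decidable.
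\end{ttheorem}

\noindent Varieties are given by equations over $\overline\QQ$. The equivalence is unconditional. It says that an exact evaluation of the criterion of Ilten and S\"u\ss{} would decide the soliton problem in every complexity.

To pass from (1) to (3), we compute a finite list of barycenter inequalities for an arbitrary $\QQ$-Fano variety (Theorem~\ref{thm:finite}). This is done by making known boundedness arguments effective. The main work lies in the opposite direction. Call $a\in\RR^p$ a \emph{regular point} if it is a non-singular zero of $p$ exponential polynomials, that is, elements of $\QQ[x_1,\dots,x_p,e^{x_1},\dots,e^{x_p}]$.

\begin{ttheorem}[See Theorem~\ref{thm:universal}]
From a regular point $a$ and an exponential polynomial $g$, one can compute a $\QQ$-Fano $T$-variety of complexity one which admits a K\"ahler-Ricci soliton if and only if $g(a)>0$.
\end{ttheorem}

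\noindent The proof also determines the numbers that occur in soliton vectors of toric $\QQ$-Fano varieties. They are exactly the coordinates of regular points, among them $\sqrt2$, $e$ and $\log 2$ (Corollary~\ref{cor:vectors}).

Here is the idea. The soliton vector of a polytope is the critical point of its Laplace transform. It is easy to place this point close to $a$ by translating a cube, but we need it to be exactly right, using rational data only. We regard the coordinates of the cube as independent random variables. The equations of $a$ allow us to write the remaining error exactly as the expectation of a rational polynomial in these variables. With enough variables, this polynomial can be made so small that it is absorbed by a concave function, and hence by the shape of a polytope.

We do not obtain an unconditional algorithm in general, and by the first theorem this would amount to solving Tarski's problem. We do obtain one when $\Aut(X)$ has rank at most one (Corollary~\ref{cor:rank-one}). The varieties of the second theorem are singular in general and have large dimension. For Fano manifolds we prove the reduction to (3), but not the converse.

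Section~\ref{sec:kstab} collects the results on K-stability that we use, and Section~\ref{sec:finite} contains the finite criterion. Section~\ref{sec:estimators} develops the exact representation of numbers by expectations. In Section~\ref{sec:construction} we turn it into divisorial polytopes, and in Section~\ref{sec:applications} we draw the consequences for decidability.

\section{Equivariant K-stability}\label{sec:kstab}
Let $X$ be a $\QQ$-Fano variety of dimension $n$, so $X$ is klt and $-K_X$ is ample. Put $R=\bigoplus_m H^0(X,-mK_X)$. Let $T\subset\Aut(X)$ be a maximal torus, with character lattice $M$ and dual lattice $N$. The canonical linearization defines a Duistermaat-Heckman probability measure $\mu$ on $M_\RR$. The function
\[
F_X(\xi)=\int e^{\langle u,\xi\rangle}\,d\mu(u)
\]
on $N_\RR$ is strictly convex and proper. Its minimizer $\xi$ is the \emph{soliton vector}.

Let $v$ be a valuation with finite log discrepancy $A(v)$; we allow the trivial valuation. Let $\mu_v$ be the limit distribution of $v(s)/m$, where $s$ runs through a basis of $R_m$ adapted to $v$. Set
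\[
H(v)=\int e^{A(v)-\lambda}\,d\mu_v(\lambda),\qquad h(X)=\inf_v H(v).
\]
We call a $T$-invariant $v$ \emph{special} if $\gr_vR$ is finitely generated and defines a $\QQ$-Fano variety $X_0$. Then $X_0$ carries a torus $T'\supset T$, with measure $\mu'$, and a vector $\eta\in N'_\RR$. We fix signs so that a section of degree $m$ whose initial form has weight $u$ has value $mA(v)-\langle u,\eta\rangle$. Thus $H(v)=F_{X_0}(\eta)$, and $F_{X_0}$ restricts to $F_X$ on $N_\RR$.

Equivariant special test configurations correspond to the case of integral $\eta$. Up to a positive factor, their modified Donaldson-Futaki invariant is
\[
\DF_\xi(\eta)=\int\langle u,\eta\rangle e^{\langle u,\xi\rangle}\,d\mu'(u).
\]
This is the derivative of $F_{X_0}$ at $\xi$ in the direction $\eta$.

\begin{theorem}[\cite{HL23,HL24,BLXZ}]\label{thm:known}
With the notation above, the following hold.
\begin{enumerate}
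\item $X$ admits a K\"ahler-Ricci soliton if and only if $\DF_\xi>0$ for all $T$-equivariant special test configurations that are not products.
\item $H$ has a unique minimizer. It is special, and its central fiber satisfies $h(X_0)=h(X)$.
\item Suppose that the minimizer is induced by $\xi$. Then every $T$-equivariant special test configuration has $\DF_\xi\geq0$, and in case of equality $h(X_0)=h(X)$.
\end{enumerate}
\end{theorem}

\noindent For smooth $X$, part (1) is due to Datar and Sz\'ekelyhidi \cite{DS}. In the references, the equalities in (2) and (3) appear as the K-semistability of $(X_0,\eta)$ and $(X_0,\xi)$. This is equivalent to the respective vector minimizing $H$ on $X_0$.

\section{Test configurations in arbitrary complexity}\label{sec:finite}
We first bound the degenerations in Theorem~\ref{thm:known}. Bounding an optimal degeneration by an invariant which it preserves is an idea of \cite{BLZ}. The local volume estimate below is the weighted form of that in \cite{Liu}; compare \cite{SZ}.

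\begin{lemma}\label{lem:bounded}
One can compute an integer $\ell$ such that $-\ell K_X$ is Cartier and the following holds. For every special valuation with $h(X_0)=h(X)$, the divisor $-\ell K_{X_0}$ is very ample and its section ring is generated in degree one.
\end{lemma}
\begin{proof}
We start by computing a lower bound $\alpha\in(0,1]$ for Tian's $\alpha$-invariant. Embed $X$ by a multiple of $-K_X$, with degree $d$, and choose a finite linear projection $\pi:X\to\PP^n$. The log canonical threshold $c$ of the ramification divisor can be read off from a log resolution. If $D$ is effective and $\QQ$-linearly equivalent to a hyperplane section, then
\[
v(D)\leq v(\pi^*\pi_*D)\leq d\,A_{\PP^n}(v)\leq d(1+1/c)A(v).
\]
This gives $\alpha$.

Let $v$ minimize $H$. The measure $\mu_v$ is the image of the uniform measure on an $n$-dimensional convex body under an affine function \cite{Ok}. This function has minimum $0$ and maximum at most $A(v)/\alpha$. Shrinking the body by the factor $\alpha$ towards a minimum point shows that $\mu_v([0,A(v)])\geq\alpha^n$. Hence $h(X)\geq\alpha^n$.

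Put $V=(-K_X)^n$. Let $w$ be a valuation centered at a closed point of $X_0$, scaled so that $A(w)=n$. Counting conditions on sections gives $\mu_w([0,t])\leq\vol(w)t^n/V$. Therefore
\[
\alpha^n\leq h(X_0)\leq H(w)=e^n\int_0^\infty e^{-t}\mu_w([0,t])\,dt\leq e^n\,n!\,\vol(w)/V.
\]
So every point of $X_0$ has normalized volume at least $n^nV\alpha^n/(e^nn!)$. Passing to the index one cover multiplies this volume by the local index of $K_{X_0}$ \cite{XZ}, and no klt point has volume larger than $n^n$ \cite{LX}. Thus all local indices are at most $e^nn!/(V\alpha^n)$. Koll\'ar's effective base point freeness and very ampleness \cite{Ko}, together with Kawamata-Viehweg vanishing and Castelnuovo-Mumford regularity, now yield $\ell$.
\end{proof}

We call a measure \emph{simplicial} if it is a finite positive rational combination of images of the uniform measure on a standard simplex under rational affine maps.

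\begin{theorem}\label{thm:finite}
Given $X$, one can compute $T$, $\mu$, and finitely many triples $(N_j,\sigma_j,\mu_j)$ with the following properties. Each $N_j$ is a lattice containing $N$, each $\sigma_j\subset (N_j)_\RR$ is a relatively open rational polyhedral cone, and each $\mu_j$ is a simplicial measure on the dual space. The variety $X$ admits a K\"ahler-Ricci soliton if and only if, for every $j$, the weighted barycenter
\[
\int u\,e^{\langle u,\xi\rangle}\,d\mu_j(u)
\]
is positive on $\sigma_j$.
\end{theorem}
\begin{proof}
The group $\Aut(X)$ is the stabilizer of a pluri-anticanonical embedding, so a maximal torus can be computed \cite{dG}. Take $\ell$ from Lemma~\ref{lem:bounded}. Each basis $\mathbf b$ of $R_\ell$ consisting of $T$-eigenvectors gives a homogeneous ideal $I_{\mathbf b}$ of $X$. The degrees in its reduced Gr\"obner bases have a computable bound, independent of $\mathbf b$ and of the term order \cite{Du}.

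Subdivide the space of weight vectors, modulo the diagonal, by the hyperplanes comparing two monomials of the same degree and $T$-weight, in degrees up to this bound. We obtain finitely many relatively open cones $\sigma$, all stable under translation by $N_\RR$. The initial ideal, formed from the terms of largest weight, is constant on each of them. We denote it by $\ini_\sigma I_{\mathbf b}$. It is homogeneous for the torus $T_\sigma\supset T$ corresponding to the span of $\sigma$.

Fix $\sigma\neq N_\RR$, and consider the bases for which $\ini_\sigma I_{\mathbf b}$ is the prime ideal of a normal klt variety $X_0$. For such a basis the integral points of $\sigma$ define special test configurations, and $\CO_{X_0}(1)\cong\CO(-\ell K_{X_0})$. These are not products, because $T_\sigma$ acts faithfully on $X_0$ and $\dim T_\sigma>\dim T$. We record $\sigma$ and the measure of $T_\sigma$ on $X_0$. Degenerating further to a monomial ideal shows that this measure is simplicial and computes it. The same applies to $\mu$.

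Only finitely many measures arise, and they can be listed as follows. Work over the function field of an irreducible subvariety of the variety of bases. There one computes the initial ideal and its multigraded Hilbert series, tests geometric integrality and normality, and tests the klt property on a resolution. One also computes the character by which the linearization on $\CO(1)$ differs from the canonical one. These data spread out over a computable dense open subset. We repeat the procedure on its complement, and this terminates by Noetherian induction.

If $X$ admits a soliton, then Theorem~\ref{thm:known}(1) shows that $\DF_\xi$ is positive at all rational points of each $\sigma_j$. Being linear, it is positive on $\sigma_j$.

Suppose that $X$ admits no soliton. By Lemma~\ref{lem:bounded}, a special valuation with $h(X_0)=h(X)$ is given by a weight vector on an adapted basis of $R_\ell$. So it occurs in our list unless this vector lies in $N_\RR$. If $\xi$ minimizes $H$, then parts (1) and (3) of Theorem~\ref{thm:known} give a point of some $\sigma_j$ with $\DF_\xi=0$. Otherwise the vector $\eta$ of the minimizer satisfies $F_{X_0}(\eta)<F_{X_0}(\xi)$. Then $\eta\notin N_\RR$, so $\eta$ and $\eta-\xi$ lie in some $\sigma_j$. Convexity gives $\DF_\xi(\eta-\xi)<0$.
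\end{proof}

\section{Exact estimators}\label{sec:estimators}
A regular point is \emph{presented} by its equations together with a rational box on which the Newton-Kantorovich test certifies a unique non-singular zero. Every regular point has a presentation. Presentations can be enumerated, and each of them determines its point to any desired precision.

\subsection{Moments}
For $k\in\{1,2\}$ and $y\in\RR$, let $Z_k(y)$ be the mass of $(1-z^2)^ke^{yz}\,dz$ on $[-1,1]$. Write $\EE_{k,y}$ for the expectation under the normalized measure, and put $m_k(y)=\EE_{k,y}z$. Each $m_k$ is an increasing bijection $\RR\to(-1,1)$. We have
\begin{equation}\label{eq:identities}
y(1-m_1m_2)=5m_1,\qquad \tanh y=\frac{y(ym_1+3)}{y^2+ym_1+3}.
\end{equation}
The first identity follows from $yZ_2=4Z_1'$ and $yZ_2'=4Z_1-5Z_2$, both obtained by integration by parts. The second follows from $Z_1=4(y\cosh y-\sinh y)/y^3$. Its denominator is at least $3$.

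For a polynomial $f$ on a cube $[-1,1]^d$ we use the submultiplicative norm
\[
\|f\|=\sup|f|+\sum_i\sup|\partial_if|+\frac12\sum_{i,j}\sup|\partial_i\partial_jf|.
\]
Given $k$ and $f\in\QQ[z]$, put $\bar f=\EE_{k,0}f\in\QQ$ and
\[
Sf(z)=(1-z^2)^{-k}\int_{-1}^z(f(x)-\bar f)(1-x^2)^k\,dx.
\]
This is the operator familiar from Stein's method. The integral vanishes to order $k+1$ at $\pm1$, so $Sf\in\QQ[z]$. Integration by parts gives
\begin{equation}\label{eq:stein}
\EE_{k,y}f=\bar f-y\,\EE_{k,y}Sf.
\end{equation}
There is an absolute constant $C_0\geq1$ with $\|Sf\|\leq C_0\|f\|$. Indeed, for $z\leq0$ the substitution $x=-1+t(1+z)$ gives
\[
Sf(z)=\frac{1+z}{(1-z)^k}\int_0^1(f(x)-\bar f)\,t^k(1-x)^k\,dt,
\]
which can be differentiated under the integral sign. The case $z\geq0$ is symmetric.

\subsection{Sharp Numbers}
Fix a list of \emph{types} $(k_i,y_i^*)$, $1\leq i\leq r$, with $k_i\in\{1,2\}$ and $y_i^*\in\RR$. For $y\in\RR^r$, let $\EE_y$ be the expectation for independent variables $z_{ij}$, $j\geq1$, where $z_{ij}$ has the distribution given by $(k_i,y_i)$.

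\begin{definition}
An \emph{estimator of size $L$} is a rational polynomial $f$ in the $z_{ij}$ with $j\leq L$. Its \emph{value} is $\theta=\EE_{y^*}f$, and its \emph{error} is $\|f-\theta\|$. A real number is \emph{sharp} if, for all large $L$, it is the value of an estimator of size $L$ and error $O(L^{-5})$.
\end{definition}

We write $f\otimes f'$ for the product of two estimators after making their variables disjoint. Then sizes add and expectations multiply. Hence the values form a $\QQ$-algebra, generated by the moments of the types, and the sharp numbers form a subalgebra.

Derivatives of expectations are also expectations. If $f$ has size $L$ and error $\epsilon$, and $z'$ is a disjoint copy of its variables, then
\begin{equation}\label{eq:derivative}
\frac{\partial}{\partial y_i}\EE_yf=\EE_y\Big[(f(z)-f(z'))\sum_{j\leq L}z_{ij}\Big].
\end{equation}
The estimator on the right has size $2L$ and norm at most $4L\epsilon$.

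\begin{lemma}\label{lem:contraction}
There is an absolute constant $0<\kappa\leq1/(4C_0)$ with the following properties.
\begin{enumerate}
\item If $(1,y)$ is a type, $y$ is sharp and $|y|\leq\kappa$, then all moments of this type are sharp.
\item If $(1,y)$ and $(2,y)$ are types, $m_1(y)$ is sharp and $|m_1(y)|\leq\kappa$, then all moments of both types are sharp.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (2). Put $\theta=m_1(y)$. Multiplying \eqref{eq:stein} by $1-\theta m_2(y)$ and using \eqref{eq:identities}, we obtain
\begin{equation}\label{eq:recursion}
\EE_{k,y}f=\bar f+\theta\big((\EE_{2,y}z)(\EE_{k,y}f-\bar f)-5\,\EE_{k,y}Sf\big).
\end{equation}
Choose $L_0$ such that, for every $l\geq0$, the number $\theta$ has an estimator of size $3^lL_0$ and error at most $\kappa3^{-5l}$. We claim that for both $k$ and all $f\in\QQ[z]$, the number $\EE_{k,y}f$ has an estimator of size $3^lL_0$ and error at most $2\cdot3^{-5l}\|f\|$.

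For $l=0$ we take $f$ itself. For the inductive step, substitute the estimators of level $l$ into the right side of \eqref{eq:recursion}, using $\otimes$ for products. The size at most triples. The error is at most $C\kappa3^{-5l}\|f\|$ for an absolute constant $C$. This proves the claim when $\kappa$ is small enough.

Part (1) follows by the same induction, with \eqref{eq:stein} in place of \eqref{eq:recursion}.
\end{proof}

\begin{proposition}\label{prop:sharp}
Let $a\in\RR^p$ be a regular point and $g$ an exponential polynomial. There is a list of types such that every value is sharp, a positive multiple of $g(a)$ is a value, and $y^*$ includes the coordinates of a positive rational multiple of $a$.
\end{proposition}
\begin{proof}
Dividing $a$ by a large even integer, we may assume that $|a_i|\leq\kappa$, and that $g$ and the equations of $a$ are polynomials in the $x_i$ and $e^{2x_i}$. By \eqref{eq:identities}, $e^{2x}$ is a rational function of $x$ and $m_1(x)$ whose denominator has no real zero. We clear denominators using even powers. Then $a$ is a non-singular zero of $x\mapsto P(x,m_1(x))$, where $P$ is a rational polynomial map and $m_1$ acts on each coordinate. Likewise, a positive multiple of $g(a)$ is a rational polynomial in $a$ and $m_1(a)$.

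Let $\delta>0$ be a small rational number. Choose rationals $a_i'$ with $|a_i-a_i'|<\kappa\delta$, and define $b_i$ by
\begin{equation}\label{eq:clamp}
a_i=a_i'+\delta\,m_1(b_i).
\end{equation}
Our types are $(1,a_i)$, $(1,b_i)$ and $(2,b_i)$. By \eqref{eq:clamp}, $a_i$ has the estimator $a_i'+\delta z$, with $z$ of type $(1,b_i)$. Its error is at most $3\delta$, and for small $\delta$ its norm is at most $1/(2C_0)$. In particular the above multiple of $g(a)$ is a value.

It remains to show that the $a_i$ are sharp. Then so are the $m_1(b_i)$, and Lemma~\ref{lem:contraction} applies to all types. We use Newton's method. The constants in the following step do not depend on $\delta$.

Iterating \eqref{eq:stein} gives
\[
m_1(x)=T_s(x)+(-x)^s\,\EE_{1,x}S^sz,\qquad T_s(x)=\sum_{j<s}(-x)^j\,\overline{S^jz}.
\]
Hence $\rho_{s,i}=m_1(a_i)-T_s(a_i)$ has an estimator of size $s+1$ and norm at most $2^{1-s}$. Put $P_s(x)=P(x,T_s(x))$, a map of degree $O(s)$. The vector
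\[
P_s(a)=P(a,m_1(a)-\rho_s)-P(a,m_1(a))
\]
is a fixed polynomial in $a$, $m_1(a)$ and $\rho_s$, and each of its terms contains a factor $\rho_{s,i}$. So it has estimators of size $O(s)$ and norm $O(2^{-s})$. The maps $P_s$ converge uniformly to $P(x,m_1(x))$ on the complex polydisc of radius $1/(2C_0)$ about $0$. Their Taylor coefficients at $a$ therefore satisfy uniform Cauchy estimates, and $DP_s(a)^{-1}$ is bounded for large $s$.

Suppose that $Y=(Y_1,\dots,Y_p)$ estimates $a$ with size $L$ and error at most $\epsilon$, where $\epsilon$ is small. Let $s=\lceil2\log_2(1/\epsilon)\rceil$. Choose a rational matrix $B$ such that the entries of $I-B\,DP_s(a)$ have absolute value less than $\epsilon$. With $G(x)=x-BP_s(x)$ we have
\begin{equation}\label{eq:newton}
a=G(a)+BP_s(a).
\end{equation}
Take $\deg G$ copies $Y^{(j)}$ of $Y$ in disjoint variables. Form $U(G)$ by replacing each monomial $x_{i_1}\cdots x_{i_l}$ of $G$ with the average of $Y^{(j_1)}_{i_1}\cdots Y^{(j_l)}_{i_l}$ over all tuples of distinct indices. This is a U-statistic in the sense of \cite{Ho}. It is rational, and its value is $G(a)$ by independence.

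Equivalently, $U(G)$ is the unique symmetric multi-affine function with diagonal $G$, evaluated at the $Y^{(j)}$. This description commutes with translations. So we may compute $U(G)$ from the Taylor expansion of $G$ at $a$, and $\|U((x-a)^\nu)\|\leq\epsilon^{|\nu|}$. The linear terms contribute $O(\epsilon^2)$ by the choice of $B$, and so do the higher terms by the Cauchy estimates. By \eqref{eq:newton}, we obtain estimators for $a$ of size $O(L\log(1/\epsilon))$ and error $O(\epsilon^2)$.

If $\delta$ is small enough, this error is at most $\epsilon^{3/2}$ whenever $\epsilon\leq3\delta$. After $l$ steps the error is at most $(3\delta)^{(3/2)^l}$, while the size is $e^{O(l^2)}$. Thus the $a_i$ are sharp.
\end{proof}

\section{Construction of divisorial polytopes}\label{sec:construction}
\subsection{From Polynomials to Polytopes}
Let $e_1,\dots,e_d$ be the standard basis of $\RR^d$, and put $e_0=-\sum_{i\geq1} e_i$.

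\begin{definition}
A polynomial $f$ is \emph{grid-concave} if, on $[-1,1]^d$, we have $f>0$ and $\partial_{e_i}\partial_{e_j}f>0$ for all $0\leq i<j\leq d$.
\end{definition}

This is a strict form of $L^\natural$-concavity \cite{Mu}. It is adapted to the Freudenthal triangulation of $\RR^d$, whose simplices are spanned by the closed lattice paths using each of the steps $e_0,\dots,e_d$ once. Two adjacent simplices have vertices $x+e_i$ and $x+e_j$ respectively, and share the vertices $x$ and $x+e_i+e_j$. So the piecewise affine interpolant of a function $c$ is concave across their common wall exactly when
\begin{equation}\label{eq:wall}
c(x)+c(x+e_i+e_j)\geq c(x+e_i)+c(x+e_j).
\end{equation}

\begin{lemma}\label{lem:polytope}
Let $f\in\QQ[x_1,\dots,x_d]$ be grid-concave, let $q\in(-1,1)^d$ be rational, and let $k_1,\dots,k_d\in\{1,2\}$. Let $\Gamma$ be a group of signed permutations fixing $q$ and preserving the $k_i$, and let $f^\Gamma$ be the average of $f$ over $\Gamma$. Then there are dual lattices $M,N$ and a rational polytope $\Box\subset M_\QQ\otimes\RR=\RR^d\times\RR^{d'}$ with the following properties.
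\begin{enumerate}
\item $\Box$ is defined by inequalities $\langle u,\nu\rangle\geq-1$ with $\nu\in N$ primitive, and $N\supset\frac14\ZZ^d\times0$.
\item The fiber of $\Box$ over $x-q\in\RR^d$ is empty unless $x\in[-1,1]^d$. In that case its volume is a constant multiple of $f^\Gamma(x)\prod_i(1-x_i^2)^{k_i}$.
\item $\Box$ has a finite group of linear symmetries which induces $\Gamma$ on $\RR^d$. Its invariant linear forms are the $\Gamma$-invariant forms on $\RR^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $l=\deg f$, let $\mathcal P$ be the space of polynomials of degree at most $l$, and let $1/\epsilon$ be a large integer. For $c\in\mathcal P$, let $I_\epsilon c$ be the interpolant on the Freudenthal triangulation scaled by $\epsilon$. For $w=(w_0,\dots,w_l)\in[-1,1]^{d(l+1)}$ put
\[
\Phi(x,w)=(I_\epsilon c)\big(x+\epsilon(w_0+\dots+w_l)\big),
\]
and let $A_\epsilon c(x)$ be the average of $\Phi(x,w)$ over $w$. Then
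\[
A_\epsilon c(x)=\sum_{m\in\ZZ^d}c(\epsilon m)\,\varphi(x/\epsilon-m),
\]
where $\varphi$ is the convolution of the hat function of the triangulation with $l+1$ copies of the uniform density on $[-1,1]^d$. The Fourier transform of $\varphi$ vanishes to order $l+1$ on $2\pi\ZZ^d\setminus0$. Poisson summation therefore gives $A_\epsilon c(x)=\int c(x-\epsilon x')\varphi(x')\,dx'$; this is the Strang-Fix argument \cite{SF}. Since $\varphi$ is a probability density with rational moments, $A_\epsilon$ is a rational endomorphism of $\mathcal P$. It tends to the identity as $\epsilon\to0$.

For $v\in[-1,1]$ put $\tau=1-\epsilon|v|$. Let $A'_\epsilon c(x)$ be the average of $c(q+(x-q)/\tau)$ with respect to $(1-v^2)\tau^{d(l+1)+1}\,dv$. As $d(l+1)+1\geq l$, this is again a rational endomorphism of $\mathcal P$ tending to the identity.

Choose $c=(A'_\epsilon A_\epsilon)^{-1}f$, so that $c\to f$. For small $\epsilon$, the inequalities defining grid-concavity hold for $c$ on a fixed neighborhood of the cube. By \eqref{eq:wall}, $\Phi$ is then positive and concave for $x$ in a slightly larger cube and all $w$. Replace $\Phi$ by the average of the functions $\Phi(\gamma x,\pm w)$ with $\gamma\in\Gamma$.

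For each $i$, introduce $k_i$ pairs of new coordinates $s_\pm$ subject to $|s_\pm|\leq1\pm x_i$. Introduce one such pair for $v$, and one more coordinate $s$. Impose in addition
\begin{equation}\label{eq:facets}
\|w\|_\infty\leq\tau,\qquad |s|\leq\tau\,\Phi\big(q+(x-q)/\tau,\;w/\tau\big).
\end{equation}
Let $\Box$ be the resulting set, with its origin at the point where $x=q$ and all other coordinates vanish. The function $\Phi$ is the minimum of its affine pieces $\lambda_0+\lambda(x-q,w)$, with $\lambda$ linear, and each of them has $\lambda_0\geq\Phi(q,0)>0$. So the last condition in \eqref{eq:facets} consists of the linear inequalities
\[
\pm s\leq\lambda_0(1\pm\epsilon v)+\lambda(x-q,w).
\]
Hence $\Box$ is a rational polytope with the origin in its interior.

Integrating out $s$, $w$, $v$ and the pair belonging to $v$ gives a constant multiple of $(A'_\epsilon A_\epsilon c)^\Gamma=f^\Gamma$. Each remaining pair contributes $4(1-x_i^2)$. This proves (2). For (3), use $\Gamma$ and $v\mapsto-v$, permuting the coordinates $s_\pm$ accordingly, together with $w\mapsto-w$ and the sign changes of $s$ and of each $s_\pm$.

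Finally, write all inequalities as $\langle u,\nu\rangle\geq-1$. Let $N$ be the product, over all coordinates, of the groups generated by the corresponding components of the $\nu$. In the first $d$ factors we add $\frac14$ as a generator. A coordinate $s_\pm$ occurs in exactly two inequalities, with opposite coefficients, so their normals are primitive. The normals from \eqref{eq:facets} have $v$-component $\pm\epsilon$, and all other $v$-components are $0$ or $\pm1$. So these normals are primitive too.
\end{proof}

\subsection{Prescribing the Soliton Vector}
Fix types for which every value is sharp. We add two variables $t=(t_1,t_2)\in[-1,1]^2$, independent of the $z_{ij}$. Their joint distribution does not depend on $y$, has rational moments, and is invariant under signed permutations. We include it in $\EE_y$.

\begin{proposition}\label{prop:critical}
There are an integer $L$, rationals $q_i\in(-1,1)$, and a grid-concave rational polynomial $f$ in $t$ and the $z_{ij}$ with $j\leq3L$, symmetric in $t_1,t_2$, such that $y^*$ is a critical point of
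\begin{equation}\label{eq:laplace}
y\longmapsto\prod_{i=1}^r\big(e^{-q_iy_i}Z_{k_i}(y_i)\big)^{3L}\cdot\EE_yf.
\end{equation}
\end{proposition}
\begin{proof}
In this proof, $\partial_j$ denotes $\partial/\partial y_j$ at $y^*$. Put $\theta_i=\EE_{y^*}z_{i1}$. Let $\phi_i$ be $z_{i1}$ minus an estimator for $\theta_i$ of size $L_1$ and error $O(L_1^{-5})$. Then $\phi_i$ has value $0$. By \eqref{eq:derivative}, the matrix $W=(\partial_j\EE_y\phi_i)$ tends to the diagonal matrix of variances as $L_1\to\infty$. Fix $L_1$ such that $W$ is invertible. Its entries are values, so $D=\det W$ is sharp.

Now let $L\to\infty$. Choose a rational $D_0$ within $L^{-5}$ of $D$, and an estimator $J$ of size $L$ with value $\iota=D/D_0$ and $\|J-1\|=O(L^{-5})$. Denote the $d=3rL+2$ variables $z_{ij},t_1,t_2$ by $x_1,\dots,x_d$, and put
\[
K=(d+1)\sum_ix_i^2-\Big(\sum_ix_i\Big)^2,\qquad B(y)=\EE_y(1-L^{-3}K).
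\]
We have $\partial_{e_i}\partial_{e_j}K=-2$ for all $0\leq i<j\leq d$, and $K=O(L^2)$ on the cube. The function $\EE_yK$ is a polynomial of degree two in the first two moments of the types, with rational coefficients of order $O(L^2)$. Hence $B(y)=\EE_y\hat B$ for an estimator $\hat B$ of size $2$ and norm $O(1)$. Moreover $B(y^*)\to1$ and $\partial_jB\to0$.

Choose rationals $q_j$ such that
\[
\psi_j=3L(\theta_j-q_j)B(y^*)+\partial_jB
\]
satisfies $|\psi_j|<L^{-4}$. Then $q_j\to\theta_j\in(-1,1)$. The number $\psi_j$ is a rational linear combination of finitely many fixed sharp numbers, with coefficients $O(L)$. So it has an estimator of size $L$ and error $O(L^{-4})$. Since $\psi_j$ is small, the norm of this estimator is also $O(L^{-4})$. Applying \eqref{eq:derivative} to $J$, we see that
\[
\chi_j=\iota\,\psi_j+2B(y^*)\,\partial_j\EE_yJ
\]
has an estimator of size $2L+2$ and norm $O(L^{-4})$.

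Define $\gamma_i$ by $\sum_i\gamma_iW_{ij}=-\iota\chi_j$. We have $\iota W^{-1}=\ad(W)/D_0$, and the entries of $\ad(W)$ are fixed values. Hence $\gamma_i$ has an estimator $c_i$ of size $2L+O(1)$ and norm $O(L^{-4})$. Set
\[
f=1-L^{-3}K+(J\otimes J-1)\otimes\hat B+\sum_ic_i\otimes\phi_i.
\]
For large $L$, the last two terms have size at most $3L$. Their norm is $O(L^{-4})$, so $f$ is grid-concave. It is symmetric in $t_1,t_2$, and
\[
\EE_yf=(\EE_yJ)^2B(y)+\sum_i\EE_yc_i\cdot\EE_y\phi_i.
\]
Up to a positive factor, the $j$th derivative of \eqref{eq:laplace} at $y^*$ is therefore
\[
3L(\theta_j-q_j)\,\EE_{y^*}f+\partial_j\EE_yf=\iota\chi_j+\sum_i\gamma_iW_{ij}=0.\qedhere
\]
\end{proof}

\subsection{Prescribing the Futaki Invariant}
\begin{theorem}\label{thm:universal}
From a presented regular point $a$ and an exponential polynomial $g$, one can compute a $\QQ$-Fano $T$-variety $X$ of complexity one which admits a K\"ahler-Ricci soliton if and only if $g(a)>0$.
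\end{theorem}
\begin{proof}
Take the types of Proposition~\ref{prop:sharp}, and an estimator $G$ whose value is a positive multiple of $g(a)$. For $P\in\PP^1$ define functions of $t$ by
\[
\beta_0=|t_1|/2,\qquad\beta_1=\beta_\infty=|t_2|/4,\qquad\beta_P=0\ \text{ otherwise}.
\]
Give $t$ the density proportional to $(2-\sum_P\beta_P)(1-t_1^2)(1-t_2^2)$. Take $L$, $q$ and $f$ from Proposition~\ref{prop:critical}, with $L$ at least the size of $G$. For small rational $\lambda>0$, the polynomial
\[
f_\lambda=f+\lambda\,G\cdot(t_2^2-t_1^2)
\]
is grid-concave. By symmetry, $\EE_yf_\lambda=\EE_yf$.

Apply Lemma~\ref{lem:polytope} to $f_\lambda$. We use the center $q_i$ and exponent $k_i$ for $z_{ij}$, and the center $0$ and exponent $1$ for $t_1,t_2$. The group $\Gamma$ permutes the variables within each type and changes the signs of $t_1,t_2$. On the resulting polytope $\Box$, put
\[
\Psi=-K_{\PP^1}-\sum_P\beta_P\cdot P.
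\]
A dilation of $\Psi$ is a divisorial polytope. So $\Psi$ defines a projective $T$-variety $X$ of complexity one with an ample $\QQ$-Cartier divisor \cite[\S3]{IS}.

The slopes of the $\beta_P$ lie in $N$, and the facets of $\Box$ have lattice distance one from the origin. The formula for the canonical divisor in \cite{PS} therefore shows that this ample divisor is $-K_X$. Since $\deg\Psi\geq1$ on all of $\Box$, the quotient map $X\to\PP^1$ is a morphism and $X$ is toroidal. Thus $X$ is klt, and hence $\QQ$-Fano. The torus $T$ is maximal, since a larger torus would act non-trivially on $\PP^1$ while fixing the three points with reducible fibers.

The measure $\mu$ of $X$ is proportional to $\deg\Psi\,du$ on $\Box$. By uniqueness, the soliton vector $\xi$ is invariant under the symmetries in Lemma~\ref{lem:polytope}(3). So it is of the form $\sum_{i,j}y_i(z_{ij}-q_i)$. On this subspace, $F_X$ is a constant multiple of \eqref{eq:laplace}. Strict convexity shows that $\xi$ is given by $y=y^*$.

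We now use the description of test configurations in \cite[\S4]{IS}, which holds for all polarized rational $T$-varieties of complexity one. The equivariant special ones that are not products are indexed, up to twisting and scaling, by points $Q\in\PP^1$. All points occur, because the slopes of $\Psi$ are integral. The central fiber is toric, with anticanonical polytope
\[
\Delta_Q=\Big\{(u,s)\ \Big|\ u\in\Box,\ -1+\sum_{P\neq Q}\beta_P\leq s\leq1-\beta_Q\Big\}.
\]
At the soliton vector, twisting does not change $\DF_\xi$. This invariant is then a positive multiple of
\[
\int_{\Delta_Q}s\,e^{\langle u,\xi\rangle}\,du\,ds=\frac12\int_\Box\Big(\sum_{P\neq Q}\beta_P-\beta_Q\Big)e^{\langle u,\xi\rangle}\deg\Psi\,du.
\]
For $Q\neq0$ this is positive. For $Q=0$ it is a positive multiple of
\[
\EE_{y^*}\big[(|t_2|-|t_1|)f_\lambda\big]=\lambda\,\EE_{y^*}G\cdot\EE\big[(|t_2|-|t_1|)(t_2^2-t_1^2)\big],
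\]
where we used the symmetry of $f$ in $t_1,t_2$. This number has the sign of $g(a)$. The equivalence now follows from Theorem~\ref{thm:known}(1).

The whole construction is an algorithm. Its constants come from $C_0$, Cauchy estimates, norms of explicit polynomials, and inverses of matrices known to be invertible. All of these can be bounded from the presentation of $a$. Every other choice is a rational approximation to a computable real number, or a parameter that is changed until finitely many strict inequalities hold. At no point do we test a real number for equality with zero. Finally, equations for $X$ can be computed from $\Psi$.
\end{proof}

\section{Applications to decidability}\label{sec:applications}
We need three facts about $\Rexp$.

\begin{theorem}[\cite{MaW}, {\cite[Theorem~5.1]{Wi}}]\label{thm:logic}
\leavevmode
\begin{enumerate}
\item The theory of $\Rexp$ is axiomatized by a recursive set of sentences together with the true existential sentences.
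\item An exponential polynomial with a real zero vanishes at some regular point.
\item Schanuel's conjecture implies that the theory of $\Rexp$ is decidable.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main}
The soliton problem for $\QQ$-Fano varieties over $\overline\QQ$, its restriction to $T$-varieties of complexity one, and the theory of $\Rexp$ are Turing equivalent. All three are decidable if Schanuel's conjecture holds.
\end{theorem}
\begin{proof}
By the Hermite-Genocchi formula, the Laplace transform of a simplicial measure is a rational combination of divided differences of $\exp$ at rational linear forms. So it is defined in $\Rexp$ by a formula which we can write down, and the same holds for its derivatives. The criterion of Theorem~\ref{thm:finite}, including the definition of $\xi$, is thus a sentence computable from $X$. This reduces the first problem to the third. The second problem is a special case of the first.

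Now assume an oracle for the second problem. By introducing new variables, any existential sentence can be rewritten to say that some exponential polynomial $g$ has a real zero. Run through all presented regular points $a$, and apply the oracle to the variety which Theorem~\ref{thm:universal} assigns to $a$ and $g^2$. By Theorem~\ref{thm:logic}(2), the sentence is true exactly when one of these varieties has no soliton. So we can enumerate the true existential sentences. By Theorem~\ref{thm:logic}(1), we can then enumerate all true sentences. Since one of a sentence and its negation is true, this decides the theory.

The last assertion follows from Theorem~\ref{thm:logic}(3).
\end{proof}

For small tori, the Hermite-Lindemann theorem replaces Schanuel's conjecture.

\begin{corollary}\label{cor:rank-one}
The soliton problem is decidable for $\QQ$-Fano varieties whose automorphism group has rank at most one.
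\end{corollary}
\begin{proof}
A linear form is positive on a relatively open cone exactly when it is non-negative on generators of the closure and positive on one of them. By Theorem~\ref{thm:finite}, we thus need the signs of finitely many numbers $\DF_\xi(\eta)$ with $\eta$ rational. If the barycenter of $\mu$ vanishes, then $\xi=0$ and these numbers are rational.

Otherwise $\xi\neq0$. In a suitable rational coordinate $x$ on $N_\RR$, the functions $F_X'(x)$ and $\DF_x(\eta)$ equal $A(x,e^x)$ and $B(x,e^x)$ up to powers of $x$ and $e^x$, where $A$ and $B$ are rational polynomials. Let $C=\gcd(A,B)$. The point $(\xi,e^\xi)$ is not algebraic, so it is not a common zero of the coprime polynomials $A/C$ and $B/C$. Hence $B$ vanishes there if and only if $C$ does. Since $F_X''>0$, exactly one of $C$ and $A/C$ vanishes there, and numerical approximation identifies the other. If $B$ does not vanish, approximation also gives the sign of $\DF_\xi(\eta)$.
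\end{proof}

Toric $\QQ$-Fano varieties always admit solitons \cite{WZ,BB}. So the problem is unconditionally decidable for all log del Pezzo surfaces, and for all $\QQ$-Fano threefolds whose maximal torus does not have dimension two.

\begin{corollary}\label{cor:vectors}
A real number is a coordinate of a regular point if and only if it equals $\langle u,\xi\rangle$, where $\xi$ is the soliton vector of some $\QQ$-Fano variety and $u\in M_\QQ$. The variety can be chosen toric.
\end{corollary}
\begin{proof}
Given a regular point $a$, apply Propositions~\ref{prop:sharp} and~\ref{prop:critical}, with density proportional to $(1-t_1^2)(1-t_2^2)$ for $t$. Then apply Lemma~\ref{lem:polytope} as in the proof of Theorem~\ref{thm:universal}. The polytope $\Box$ is the anticanonical polytope of a toric $\QQ$-Fano variety. As before, its soliton vector is given by $y^*$, which includes a non-zero rational multiple of $a$.

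Conversely, we may assume $\xi\neq0$. Restrict $F_X$ to the smallest rational subspace containing $\xi$. In suitable rational coordinates it becomes a polynomial in $x$ and $e^{\pm x}$, divided by a product of non-zero rational linear forms. These forms do not vanish at $\xi$. As $\xi$ is a non-degenerate critical point, it is a regular point. We can add $\langle u,\xi\rangle$ as one more coordinate.
\end{proof}

\begin{thebibliography}{BLXZ23}
\bibitem[BB13]{BB} R.~Berman and B.~Berndtsson, \emph{Real Monge-Amp\`ere equations and K\"ahler-Ricci solitons on toric log Fano varieties}, Ann. Fac. Sci. Toulouse Math. 22 (2013).
\bibitem[BLXZ23]{BLXZ} H.~Blum, Y.~Liu, C.~Xu and Z.~Zhuang, \emph{The existence of the K\"ahler-Ricci soliton degeneration}, Forum Math. Pi 11 (2023).
\bibitem[BLZ22]{BLZ} H.~Blum, Y.~Liu and C.~Zhou, \emph{Optimal destabilization of K-unstable Fano varieties via stability thresholds}, Geom. Topol. 26 (2022).
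\bibitem[CS18]{CS} J.~Cable and H.~S\"u\ss, \emph{On the classification of K\"ahler-Ricci solitons on Gorenstein del Pezzo surfaces}, Eur. J. Math. 4 (2018).
\bibitem[Del20]{Del} T.~Delcroix, \emph{K-stability of Fano spherical varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).
\bibitem[dG17]{dG} W.~de~Graaf, \emph{Computation with linear algebraic groups}, CRC Press, 2017.
\bibitem[DS16]{DS} V.~Datar and G.~Sz\'ekelyhidi, \emph{K\"ahler-Einstein metrics along the smooth continuity method}, Geom. Funct. Anal. 26 (2016).
\bibitem[Dub90]{Du} T.~Dub\'e, \emph{The structure of polynomial ideals and Gr\"obner bases}, SIAM J. Comput. 19 (1990).
\bibitem[HHS23]{HHS} D.~H\"attig, J.~Hausen and H.~S\"u\ss, \emph{Log del Pezzo $\mathbb C^*$-surfaces, K\"ahler-Einstein metrics, K\"ahler-Ricci solitons and Sasaki-Einstein metrics}, preprint, 2023.
\bibitem[HL23]{HL23} J.~Han and C.~Li, \emph{On the Yau-Tian-Donaldson conjecture for generalized K\"ahler-Ricci soliton equations}, Comm. Pure Appl. Math. 76 (2023).
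\bibitem[HL24]{HL24} J.~Han and C.~Li, \emph{Algebraic uniqueness of K\"ahler-Ricci flow limits and optimal degenerations of Fano varieties}, Geom. Topol. 28 (2024).
\bibitem[Hoe48]{Ho} W.~Hoeffding, \emph{A class of statistics with asymptotically normal distribution}, Ann. Math. Statist. 19 (1948).
\bibitem[IS17]{IS} N.~Ilten and H.~S\"u\ss, \emph{K-stability for Fano manifolds with torus action of complexity 1}, Duke Math. J. 166 (2017); arXiv:1507.04442.
\bibitem[Kol93]{Ko} J.~Koll\'ar, \emph{Effective base point freeness}, Math. Ann. 296 (1993).
\bibitem[Liu18]{Liu} Y.~Liu, \emph{The volume of singular K\"ahler-Einstein Fano varieties}, Compos. Math. 154 (2018).
\bibitem[LL24]{LL} Y.~Li and Z.~Li, \emph{Uniform K-stability of $G$-varieties of complexity 1}, arXiv:2407.14901.
\bibitem[LX19]{LX} Y.~Liu and C.~Xu, \emph{K-stability of cubic threefolds}, Duke Math. J. 168 (2019).
\bibitem[MW96]{MaW} A.~Macintyre and A.~Wilkie, \emph{On the decidability of the real exponential field}, in: Kreiseliana, A~K~Peters, 1996.
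\bibitem[MW23]{MiW} M.~Miao and L.~Wang, \emph{K\"ahler-Ricci solitons on Fano threefolds with non-trivial moduli}, arXiv:2309.14212.
\bibitem[Mur03]{Mu} K.~Murota, \emph{Discrete convex analysis}, SIAM, 2003.
\bibitem[Oko96]{Ok} A.~Okounkov, \emph{Brunn-Minkowski inequality for multiplicities}, Invent. Math. 125 (1996).
\bibitem[PS11]{PS} L.~Petersen and H.~S\"u\ss, \emph{Torus invariant divisors}, Israel J. Math. 182 (2011).
\bibitem[SF73]{SF} G.~Strang and G.~Fix, \emph{A Fourier analysis of the finite element variational method}, in: Constructive aspects of functional analysis, 1973.
\bibitem[SZ24]{SZ} S.~Sun and J.~Zhang, \emph{K\"ahler-Ricci shrinkers and Fano fibrations}, preprint, 2024.
\bibitem[Wan24]{Wa} L.~Wang, \emph{A valuative criterion of K-polystability}, arXiv:2406.06176.
\bibitem[Wil96]{Wi} A.~Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. 9 (1996).
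\bibitem[WZ04]{WZ} X.-J.~Wang and X.~Zhu, \emph{K\"ahler-Ricci solitons on toric manifolds with positive first Chern class}, Adv. Math. 188 (2004).
\bibitem[XZ21]{XZ} C.~Xu and Z.~Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. 9 (2021).
\end{thebibliography}

\end{document}
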